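\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newcommand\unnumberedfootnote[1]{%
  \begingroup\renewcommand{\thefootnote}{}\footnote{#1}%
  \addtocounter{footnote}{-1}\endgroup}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}
\title{\LARGE The tree length of an evolving coalescent\\ as an absolutely convergent series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\unnumberedfootnote{\emph{AMS subject classification.} 60K35 (Primary) 60F17, 92D25 (Secondary).}
\unnumberedfootnote{\emph{Keywords and phrases.} Kingman's coalescent, Moran model, tree length, coupling, Gumbel distribution}

\begin{abstract}
\noindent
The genealogy of a Moran population in equilibrium is a Kingman coalescent that changes over time. Pfaffelhuber, Wakolbinger and Weisshaupt showed that its compensated length converges, for large populations, to a c\`adl\`ag process with Gumbel marginals whose mean squared increment over a short time $t$ is asymptotic to $4t|\log t|$. We give a short and elementary proof. All population sizes are coupled so that the tree length processes have the same jump times, apart from those added as the size grows. The limit is then the sum of a series that converges almost surely, absolutely and locally uniformly. The same construction gives the mean squared increment up to an error $O(t)$.
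\end{abstract}

\section{Introduction}
In a neutral Moran population of size $N$, every pair of ancestral lines merges at rate 1 when traced into the past. The resulting tree is Kingman's $N$-coalescent \cite{Kingman}. Its total length governs the number of mutations that segregate in the population. After centering by $2\log N$, half of this length is asymptotically Gumbel distributed \cite{Tavare,WH}.

As the population reproduces, the tree grows at its leaves and sheds branches, so its length becomes a stationary process. Pfaffelhuber, Wakolbinger and Weisshaupt \cite{PWW} proved that the centered process has a c\`adl\`ag limit as $N\to\infty$, and determined the size of the increments of this limit (Theorem~\ref{TH1} below). Dahmer, Knobloch and Wakolbinger \cite{DKW} went on to show that the limit has infinite quadratic variation. The depth and the external length of the evolving tree are treated in \cite{PW} and \cite{DahK}, and an analogue for branching populations in \cite{BD}. For a survey of evolving coalescents see \cite{KW}.

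The proof in \cite{PWW}, to our knowledge the only one so far, has three parts. Tightness comes from a tenth moment bound on the smaller of two adjacent increments. Convergence of finite-dimensional distributions comes from the joint law of the line counts in nested coalescents. The size of the increments comes from this joint law together with fluctuation results for the number of ancestors near the leaves.

The proof given here needs none of these tools and never uses an infinite coalescent. It rests on two observations. First, the ages of the branch points form a Markov process of their own, in which the $f$th oldest branch point is deleted at rate $f$. Second, these rates do not depend on $N$, so one family of Poisson processes can drive all population sizes. Passing from $N$ to $N+1$ then adds to the tree length a sum of $N$ independent exponential variables with means of order $N^{-2}$. The fluctuations of this sum are of order $N^{-3/2}$, which is summable.

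The first observation is known in substance. That extinctions among the $f$ oldest families form a Poisson process is \cite[Lemma~4.12]{PWW}; for changes of the most recent common ancestor in the infinite population see \cite{PW}. The closest result is \cite[Proposition~1]{DKW} with its proof: in the lookdown graph of Donnelly and Kurtz \cite{DK}, lines born at different levels exit at the times of independent Poisson processes. We prove the version we need by counting ranked trees, whose evolution under Moran dynamics is also studied in \cite{WW}. What we believe to be new is the use of these Poisson processes to couple different population sizes, and the series that results. Only textbook facts on Poisson processes, finite Markov chains and exponential variables are used without proof.

\medskip
Section~\ref{S:weak} introduces the model and states the theorem. Section~\ref{S:strong} describes the coupling and states the almost sure convergence. Four lemmas are collected in Section~\ref{S:aux}, and the proofs are completed in Section~\ref{S:proof}.

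\section{Weak convergence of tree lengths}\label{S:weak}
The Moran model has individuals $1,\dots,N$, where $N\ge2$, and runs on the time axis $\mathbb R$. Independently for each ordered pair $(i,j)$ with $i\ne j$, at rate $1/2$, individual $j$ dies and is replaced by an offspring of $i$. Let $\mathscr T^N_t$ be the genealogical tree of the population at time $t$, back to its most recent common ancestor. All processes are taken right continuous. Write
\[
T^N_1(t)>\dots>T^N_{N-1}(t)\ge 0
\]
for the ages of the branch points of $\mathscr T^N_t$, and put $T^N_N(t):=0$. The $k$th oldest branch point is said to have \emph{rank} $k$. The tree has $k$ lines for a time $X_k:=T^N_{k-1}(t)-T^N_k(t)$. Since each pair of lines merges at rate 1, for fixed $t$
\begin{equation}\label{eq:X}
X_2,\dots,X_N\text{ are independent, and $X_k$ is exponential with rate }\tbinom k2 .
\end{equation}
The length of the tree is
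\begin{equation}\label{eq:length}
\ell^N_t=\sum_{k=2}^N kX_k=2T^N_1(t)+T^N_2(t)+\dots+T^N_{N-1}(t),
\end{equation}
and the compensated tree length process is $\mathscr L^N:=(\ell^N_t-2\log N)_{t\in\mathbb R}$.

\subsection{Tree lengths at a single time}
We include the classical argument for the one-dimensional limit, following \cite{WH}.

\begin{proposition}[Gumbel limit]\label{P:Gumbel}
For all $t,x\in\mathbb R$, we have $\mathbb P[\frac12\mathscr L^N_t\le x]\to e^{-e^{-x}}$ as $N\to\infty$.
\end{proposition}

\begin{proof}
The variables $\frac12kX_k$ are independent exponentials with rates $1,\dots,N-1$. So are the spacings of $N-1$ independent standard exponentials, read from the top. Hence $\frac12\ell^N_t$ is distributed as the maximum of the latter, and the probability equals $(1-e^{-x}/N)^{N-1}$ for $x\ge-\log N$.
\end{proof}

\subsection{The tree length process}
Let $\mathbb D$ be the space of c\`adl\`ag functions $\mathbb R\to\mathbb R$ with the Skorokhod topology. The following is Theorem~1 of \cite{PWW}, with an error term added in \eqref{eq:main}.

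\begin{theorem}\label{TH1}
As $N\to\infty$, the processes $\mathscr L^N$ converge in distribution in $\mathbb D$ to a process $\mathscr L$. For every $t$, the variable $\frac12\mathscr L_t$ has the standard Gumbel distribution. Moreover,
\begin{equation}\label{eq:main}
\mathbb E[(\mathscr L_t-\mathscr L_0)^2]=4t|\log t|+O(t)\qquad\text{as }t\downarrow0 .
\end{equation}
In particular, $\mathbb E[(\mathscr L_t-\mathscr L_0)^2]/(t|\log t|)\to4$, and the infinitesimal variance of $\mathscr L$ is infinite.
\end{theorem}

\begin{remark}[Origin of the logarithm]
The age of the branch point of rank $f$ has covariance about $2/f^2$ with the tree length. This point is lost within time $t$ with probability of order $ft\wedge 1$, and close to $ft$ when $ft$ is small. The covariance of $\mathscr L_0$ and $\mathscr L_t$ therefore falls short of the variance by about $\sum_{f\le1/t}2t/f$, and the mean squared increment is twice this amount. Step~3 of Section~\ref{S:proof} makes this precise.
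\end{remark}

\section{Strong convergence of tree lengths}\label{S:strong}
Let $\xi_1,\xi_2,\dots$ be independent Poisson processes on $\mathbb R$, where $\xi_f$ has rate $f$. A point of $\xi_f$ is called an \emph{$f$-event}. For $1\le f\le n$, let $\theta_f$ delete the $f$th entry of a vector in $\mathbb R^n$ and append a zero:
\[
\theta_f(x_1,\dots,x_n):=(x_1,\dots,x_{f-1},x_{f+1},\dots,x_n,0).
\]
An \emph{$n$-list with velocity} $v\in\mathbb R^n$ is a c\`adl\`ag path $x:\mathbb R\to\mathbb R^n$ such that
\[
x(t)=\theta_f\,x(t-)\ \text{ at every $f$-event $t$ with $f\le n$},\qquad \dot x=v\ \text{ between these events.}
\]
Almost surely there is exactly one such path. Indeed, run the dynamics from some time $s$ with two different initial values. The difference of the two solutions is constant between events and is transformed by $\theta_f$ at an $f$-event. No $\theta_f$ shortens its final block of zeros, and $\theta_1$ lengthens this block unless the difference is already zero. So the solutions agree once $n$ points of $\xi_1$ have passed. As $\xi_1$ is unbounded below, starting further and further in the past gives existence and uniqueness. It also shows that the list is stationary and that $x(t)$ is a function of the events up to time $t$.

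We use two lists:
\begin{enumerate}
\item $\hat T^N$ is the $(N-1)$-list with velocity $(1,\dots,1)$;
\item $G^n$ is the $n$-list with velocity $(0,\dots,0,1)$.
\end{enumerate}
In analogy with \eqref{eq:length}, set
\[
\hat{\mathscr L}^N:=2\hat T^N_1+\hat T^N_2+\dots+\hat T^N_{N-1}-2\log N .
\]

\begin{proposition}[Almost sure convergence]\label{P:strong}
For each $N$, the processes $\hat{\mathscr L}^N$ and $\mathscr L^N$ have the same law. There is a c\`adl\`ag process $\mathscr L$ such that $\hat{\mathscr L}^N\to\mathscr L$ uniformly on bounded intervals, almost surely, and $\hat{\mathscr L}^N_t\to\mathscr L_t$ in $L^2$ for every $t$.
\end{proposition}

\begin{remark}[Comparison with the lookdown coupling]
In the lookdown coupling, \cite[Proposition~3.2]{PWW} deduces convergence in probability in the Skorokhod metric from the weak convergence. There, the different population sizes share the times at which branch points are \emph{created}. Here they share the times at which branch points are \emph{deleted}. These are the jump times of the tree length, which is why uniform convergence is possible.
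\end{remark}

\section{Auxiliary results on the Moran model and on lists}\label{S:aux}

\subsection{The ages of the branch points}
\begin{lemma}[The ages form a list]\label{L:rank}
The process $T^N=(T^N_1,\dots,T^N_{N-1})$ has the same law as $\hat T^N$.
\end{lemma}

\begin{proof}
Let $\dots<\tau_0\le0<\tau_1<\dots$ be the reproduction times, a Poisson process with rate $\binom N2$. Let $I_m$ be the parent and $J_m$ the individual that dies at time $\tau_m$. The pairs $(I_m,J_m)$ are i.i.d., uniform, and independent of the times.

At time $\tau_m$ the tree loses the branch point at which the leaf $J_m$ is attached; call its rank $F_m$. All other branch points persist, and a new one of age $0$ appears. Thus $T^N(\tau_m)=\theta_{F_m}T^N(\tau_m-)$, while between reproduction times all ages grow at unit speed. It suffices to show that the $F_m$ are i.i.d.\ and independent of the times, with
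\begin{equation}\label{eq:F}
\mathbb P[F_m=f]=f\big/\tbinom N2,\qquad f=1,\dots,N-1 .
\end{equation}
For then the sets $\{\tau_m:F_m=f\}$ are independent Poisson processes with rates $f$, and $T^N$ is the list that they drive.

A \emph{history} of a finite set is a sequence of partitions that leads from the singletons to a single block by merging two blocks at a time. Let $H_m$ be the history of $\{1,\dots,N\}$ recorded by $\mathscr T^N_{\tau_m}$. It is a function of the pairs $(I_l,J_l)$, $l\le m$. It is uniformly distributed, because each merger involves a uniformly chosen pair of the remaining lines.

Condition on $(I_m,J_m)=(i,j)$, which leaves $H_{m-1}$ uniform. Removing $j$ from $H_{m-1}$ gives a history $H'$ of the other $N-1$ individuals. For any given $h'$ and $f$, exactly $f$ values of $H_{m-1}$ yield $H'=h'$ and $F_m=f$: the singleton $\{j\}$ must join one of the blocks of $h'$ at the stage when $h'$ has $f$ blocks. Hence $H'$ and $F_m$ are conditionally independent, and $F_m$ has the conditional law \eqref{eq:F}. Now $H_m$ consists of the merger of $i$ and $j$ followed by $H'$, and the law \eqref{eq:F} does not depend on $(i,j)$. Therefore $H_m$ and $F_m$ are independent, also without the conditioning.

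Finally, $(H_m,F_m)$ is a function of $H_{m-1}$ and the fresh pair $(I_m,J_m)$. So if $H_{m-1}$ is independent of $(F_l,\dots,F_{m-1})$, then so is $(H_m,F_m)$. By induction on $m\ge l$, the variables $F_l,\dots,F_m,H_m$ are independent. Being functions of the pairs alone, the $F_m$ are independent of the times.
\end{proof}

\subsection{Increasing the population size}
Put $G^n_{n+1}:=0$, and $S^n_j:=\sum_{k=j}^nG^n_k$ for $j=1,2$.

\begin{lemma}[The increments in $N$]\label{L:G}\mbox{}
\begin{enumerate}
\item $\hat T^N_k=\sum_{n=k}^{N-1}G^n_k$ for $1\le k\le N-1$.
\item For fixed $t$, the entries of $G^n(t)$ are independent and exponential with rate $\binom{n+1}2$.
\item For $j=1,2$, the function $t\mapsto S^n_j(t)-t$ is nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $U_k:=\sum_{n=k}^{N-1}G^n_k$, with $U_N:=0$. Between events, $U_k$ grows at unit speed through its term $G^k_k$. An $f$-event leaves $G^n_k$ unchanged if $k<f$, and replaces it by $G^n_{k+1}$ if $f\le k\le n$. So it leaves $U_k$ unchanged if $k<f$, and replaces it by $U_{k+1}$ if $k\ge f$. Thus $(U_1,\dots,U_{N-1})$ is an $(N-1)$-list with velocity $(1,\dots,1)$, and by uniqueness it equals $\hat T^N$.

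2. Let $\sigma_1>\sigma_2>\dots$ be the points of $\xi_1\cup\dots\cup\xi_n$ before $\sigma_0:=t$, each marked by the index of the process it belongs to. The spacings $\sigma_{i-1}-\sigma_i$ are independent exponentials with rate $1+\dots+n=\binom{n+1}2$, and are independent of the marks. An entry of $G^n$ starts from $0$ at one of these points and grows at unit speed until the next one. After that it keeps its value until it is deleted. Hence the entries of $G^n(t)$ are $n$ distinct spacings, whose indices are determined by the marks. Conditioning on the marks gives the assertion.

3. Between events, $S^n_j$ grows at speed at most 1. At an $f$-event with $f\le n$ it loses the nonnegative entry $G^n_{f\vee j}$.
\end{proof}

The monotonicity in assertion 3 turns moment bounds into uniform bounds.

\begin{lemma}[From integrals to suprema]\label{L:sup}
If $t\mapsto z(t)-t$ is nonincreasing on $\mathbb R$, then for every $u>0$
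\[
\Big(1\wedge\sup_{|t|\le u}|z(t)|\Big)^5\le5\int_{-u-1}^{u+1}z(s)^4\,ds .
\]
\end{lemma}

\begin{proof}
Let $|t|\le u$, $h:=1\wedge|z(t)|$ and $0\le r\le h$. If $z(t)\ge0$, then $z(t-r)\ge h-r$. If $z(t)<0$, then $z(t+r)\le-(h-r)$. In both cases the integral is at least $\int_0^h(h-r)^4dr=h^5/5$.
\end{proof}

\subsection{The loss of a branch point}
Follow the entry of $\hat T^N$ that has position $f<N$ at time $0$. Let $R^f_t$ be its position at time $t\ge0$, with $R^f_t:=0$ once it has been deleted. This position is a function of the events in $(0,t]$ and does not depend on $N$. Put $q_f(t):=\mathbb P[R^f_t=0]$.

\begin{lemma}[Probability of deletion]\label{L:q}
For all $f\ge1$ and $t\ge0$, we have $0\le ft-q_f(t)\le\frac34f^2t^2$.
\end{lemma}

\begin{proof}
The Markov chain $R:=R^f$ jumps from $r\ge1$ to $0$ at rate $r$, and to $r-1$ at rate $1+\dots+(r-1)=\binom r2$. By the forward equation and $R\le f$,
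\[
q_f(t)=\int_0^t\mathbb E[R_s]\,ds,\qquad
0\le f-\mathbb E[R_s]=\int_0^s\mathbb E\Big[R_a^2+\tbinom{R_a}2\Big]da\le\tfrac32f^2s .
\]
Integrate the second relation over $s\in[0,t]$.
\end{proof}

\section{Proofs of Proposition \ref{P:strong} and Theorem \ref{TH1}}\label{S:proof}
By Lemma~\ref{L:rank} and \eqref{eq:length}, the processes $\hat{\mathscr L}^N$ and $\mathscr L^N$ have the same law. From now on we work in the coupling of Section~\ref{S:strong} and drop the hats.

\begin{step}[Proof of Proposition \ref{P:strong}]
By Lemma~\ref{L:G}.1, $\ell^N=\sum_{n=1}^{N-1}(2S^n_1-S^n_2)$. By Lemma~\ref{L:G}.2, the $n$th term has mean $(n+1)/\binom{n+1}2=2/n$. With $Z^n_j(t):=S^n_j(t)-\mathbb E[S^n_j(0)]$ we get
\begin{equation}\label{eq:series}
\mathscr L^N_t=2\Big(\sum_{n=1}^{N-1}\frac1n-\log N\Big)+\sum_{n=1}^{N-1}\big(2Z^n_1(t)-Z^n_2(t)\big).
\end{equation}
The first term tends to $2\gamma$, where $\gamma$ is Euler's constant. A sum of $m$ independent standard exponentials has fourth central moment $3m^2+6m$. Hence, for all $t$ and $j=1,2$,
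\begin{equation}\label{eq:four}
\mathbb E[Z^n_j(t)^4]\le9n^2\tbinom{n+1}2^{-4}\le144\,n^{-6}.
\end{equation}
By Lemma~\ref{L:G}.3 we may apply Lemma~\ref{L:sup} to $Z^n_j$. Together with the inequality of Jensen and the theorem of Fubini, this gives
\[
\mathbb E\Big[1\wedge\sup_{|t|\le u}|Z^n_j(t)|\Big]\le\big(1440\,(u+1)\big)^{1/5}\,n^{-6/5}.
\]
The right side is summable in $n$, and each supremum is finite. So, almost surely, $\sum_n\sup_{|t|\le u}|Z^n_j(t)|<\infty$ for all $u\in\mathbb N$ and $j=1,2$. Thus $\mathscr L^N$ converges locally uniformly to
\[
\mathscr L:=2\gamma+\sum_{n=1}^\infty\big(2Z^n_1-Z^n_2\big),
\]
which is c\`adl\`ag as a locally uniform limit of c\`adl\`ag functions. By \eqref{eq:four}, the $L^2$-norm of $Z^n_j(t)$ is $O(n^{-3/2})$, so for fixed $t$ the series also converges in $L^2$. This proves Proposition~\ref{P:strong}.
\end{step}

\begin{step}[Convergence in $\mathbb D$ and the marginals]
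Locally uniform convergence implies convergence in the Skorokhod topology. Hence $\mathscr L^N\Rightarrow\mathscr L$ in $\mathbb D$. Since $\mathscr L^N_t\to\mathscr L_t$ almost surely for every $t$, Proposition~\ref{P:Gumbel} shows that $\frac12\mathscr L_t$ is standard Gumbel.
\end{step}

\begin{step}[Proof of \eqref{eq:main}]
Since $T^N_f(0)=X_{f+1}+\dots+X_N$, we obtain from \eqref{eq:X} and \eqref{eq:length}
\[
c^N_f:=\operatorname{Cov}[T^N_f(0),\ell^N_0]=\sum_{k=f+1}^N\frac4{k(k-1)^2}.
\]
As $N\to\infty$, this increases to
\begin{equation}\label{eq:c}
c_f:=\sum_{k>f}\frac4{k(k-1)^2}=\frac2{f^2}+O(f^{-3}).
\end{equation}
Let $w(r):=1-1_{\{r=0\}}+1_{\{r=1\}}$, so that $w(r)$ is the weight of position $r$ in \eqref{eq:length} and $w(0)=0$. Fix $t>0$. An entry of $T^N(t)$ either equals an entry of $T^N(0)$ plus $t$, or was created during $(0,t]$. Therefore
\[
\ell^N_t=\sum_{f=1}^{N-1}w(R^f_t)\,T^N_f(0)+V,
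\]
where $V$ is bounded. Both $V$ and the $R^f_t$ are functions of the events in $(0,t]$, and so are jointly independent of $T^N(0)$. Using stationarity in the first equality, we find
\begin{align*}
\tfrac12\,\mathbb E[(\ell^N_t-\ell^N_0)^2]
&=\operatorname{Cov}[\ell^N_0-\ell^N_t,\ell^N_0]
=\sum_{f=1}^{N-1}c^N_f\,\mathbb E\big[w(f)-w(R^f_t)\big]\\
&=\sum_{f=1}^{N-1}c^N_f\,q_f(t)+\mathbb E\Big[c^N_1-\sum_{f=1}^{N-1}c^N_f\,1_{\{R^f_t=1\}}\Big].
\end{align*}
At most one $f$ has $R^f_t=1$, so the variable in the last expectation takes values in $[0,c_1]$. It vanishes unless there is a $1$-event in $(0,t]$. Its expectation thus lies in $[0,c_1t]$ for every $N$. We let $N\to\infty$, using the $L^2$-convergence from Step~1 on the left and monotone convergence in the first sum on the right. This yields
\[
\tfrac12\,\mathbb E[(\mathscr L_t-\mathscr L_0)^2]=\sum_{f=1}^\infty c_f\,q_f(t)+O(t).
\]
By \eqref{eq:c} and $q_f\le1$, the terms with $f>1/t$ contribute $O(t)$. By \eqref{eq:c} and Lemma~\ref{L:q}, the others contribute
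\[
\sum_{f\le1/t}\Big(\frac{2t}f+O\Big(\frac t{f^2}+t^2\Big)\Big)=2t|\log t|+O(t)\qquad\text{as }t\downarrow0 .
\]
This proves \eqref{eq:main}, and with it Theorem~\ref{TH1}.\qed
\end{step}

\end{document}
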